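\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{rmk}{Remark}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Removable singular sets and weakly singular rays of stationary Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a solution of the stationary Navier-Stokes equations extends smoothly across any closed set $\Gamma$ of finite upper Minkowski content in codimension two, such as a rectifiable curve in $\R^3$, if $u=o(\ln\dist(x,\Gamma))$. Both hypotheses are optimal. Li, Li and Yan had proved this for $(-1)$-homogeneous solutions near a ray. We then classify, with no symmetry assumption, the singular rays of $(-1)$-homogeneous solutions along which $u=o(1/\rho)$, where $\rho$ is the distance to the ray. Such a ray is removable, or logarithmic, or has the universal profile $4\sqrt3\,\rho^{-1}|\ln\rho|^{-1/2}\cos2(\phi-\phi_0)\,e_\rho$. The last case is impossible for axisymmetric solutions, and we show that it occurs. As a consequence, \v{S}ver\'ak's characterization of Landau solutions holds in the presence of one singular ray if $\limsup\rho|\ln\rho|^{1/2}|u|<4\sqrt3$ on the unit sphere, and this constant is sharp.
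\end{abstract}

\section{Introduction}\label{sec:intro}

We study the incompressible stationary Navier-Stokes equations
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&-\Delta u+(u\cdot\nabla)u+\nabla p=0,\\
&\dive u=0,
\end{aligned}
\right.
\end{equation}
for a velocity $u$ and a pressure $p$ on an open subset of $\R^n$. The dimension is $n=3$, except in Theorem \ref{thm:rem} and its proof. A solution is called $(-1)$-homogeneous if $u(x)=\lambda u(\lambda x)$ and $p(x)=\lambda^2p(\lambda x)$ for all $\lambda>0$. We identify such a solution on a cone with its restriction to the unit sphere $\bS^2$. We write $x'=(x_1,x_2)=|x'|(\cos\phi,\sin\phi)$, and let $e_\rho,e_\phi,e_3$ be the cylindrical frame. The north pole is $N=e_3$, and $\delta_{\R_+P}$ denotes length measure on the ray from the origin through $P\in\bS^2$.

The basic examples are the jets found by Landau \cite{Landau}. Tian and Xin \cite{TianXin} characterized them among axisymmetric solutions, and \v{S}ver\'ak did so in general.

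\begin{theorem}[\cite{Sverak}]\label{thm:A}
A $(-1)$-homogeneous solution of \eqref{eq:NS} in $C^2(\bS^2)$ is either zero or a Landau solution.
\end{theorem}

Point singularities of \eqref{eq:NS} have been studied in \cite{DE,Shapiro,CK,KK,MT}, among other works. For singular rays, Li, Li and Yan obtained the following criterion.

\begin{theorem}[\cite{LLY}]\label{thm:B}
Let $(u,p)\in C^2(\bS^2\cap B_\delta(N)\setminus\{N\})$ be a $(-1)$-homogeneous solution of \eqref{eq:NS}. If $u=o(\ln|x'|)$ as $x\to N$ on $\bS^2$, then $(u,p)$ extends smoothly across $N$.
\end{theorem}

More is known under axial symmetry. By \cite{LLY1,LLY}, an axisymmetric $(-1)$-homogeneous solution is bounded on $\bS^2$ (Type 1), or grows logarithmically (Type 2), or satisfies $\limsup|x'||u|>0$ (Type 3). Moreover, no such solution of Type 2 has exactly one singular point on $\bS^2$. Recently Yan \cite{Yan} classified all local axisymmetric solutions with $u=o(1/|x'|)$ and computed the force that they exert on the ray. Bradshaw and Palmer \cite{BP} constructed small solutions driven by finitely many line forces. In dimensions $n\ge5$, Gui, Liu, Wang and Xie \cite{GLWX} proved that a line is removable if $u=O(1/\dist)$. There the singular set has codimension at least four, and the statement fails for $n=3,4$.

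In this paper we remove the homogeneity from Theorem \ref{thm:B}, and the axial symmetry from the classification. Our first result also dispenses with any smoothness of the singular set.

\begin{thm}\label{thm:rem}
Let $\Omega\subset\R^n$ be open, $n\ge2$, let $\Gamma\subset\Omega$ be relatively closed, and put $d(x)=\dist(x,\Gamma)$. Let $(u,p)\in C^2(\Omega\setminus\Gamma)$ solve \eqref{eq:NS}. Suppose that for every compact $K\subset\Omega$,
\begin{gather}
|\{x\in K\mid d(x)<r\}|=O(r^2)\quad\text{as }r\to0,\label{eq:mink}\\
u(x)=o(\ln d(x))\quad\text{as }d(x)\to0,\ x\in K\setminus\Gamma.\label{eq:olog}
\end{gather}
Then $(u,p)$ extends to a smooth solution in $\Omega$.
\end{thm}

In $\R^3$, condition \eqref{eq:mink} holds for every finite union of curves of finite length.

\begin{rmk}
Neither hypothesis can be weakened. The solution $u=(\ln|x'|)e_3$, $p=0$ shows that $o$ cannot be replaced by $O$ in \eqref{eq:olog}. Next, let $\varphi(r)\to\infty$ as $r\to0$, however slowly. Choose a Cantor set $F\subset\R^2$ so thin that its $r$-neighborhood has area $O(r^2\varphi(r))$, and a probability measure $\nu$ on $F$ without atoms. Then
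\[
u=\Big(\int\ln|x'-y|\,d\nu(y)\Big)e_3,\qquad p=0
\]
solves \eqref{eq:NS} outside $\Gamma=F\times\R$. It satisfies \eqref{eq:olog} because $\sup_y\nu(B_r(y))\to0$ as $r\to0$. It has no smooth extension, because $(\partial_1^2+\partial_2^2)u_3=2\pi\nu$. So $r^2$ cannot be replaced by $r^2\varphi(r)$ in \eqref{eq:mink}.
\end{rmk}

Our second result describes all singular rays below the scale-invariant rate $1/|x'|$.

\begin{thm}\label{thm:class}
Let $(u,p)\in C^2(\bS^2\cap B_\delta(N)\setminus\{N\})$ be a $(-1)$-homogeneous solution of \eqref{eq:NS} with
\begin{equation}\label{eq:small}
\lim_{x\in\bS^2,\,x\to N}|x'||u(x)|=0.
\end{equation}
Then exactly one of the following holds, the expansions being for $x\to N$ on $\bS^2$.

{\rm(i)} $(u,p)$ extends smoothly across $N$.

{\rm(ii)} There is $b\in\R^3\setminus\{0\}$ such that
\begin{equation}\label{eq:log}
u=-\frac{b+b_3e_3}{4\pi}\ln|x'|+O(1).
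\end{equation}
In this case, near the open ray and in the sense of distributions,
\begin{equation}\label{eq:force}
-\Delta u+\dive(u\otimes u)+\nabla p=\frac b{|x|}\,\delta_{\R_+N}.
\end{equation}

{\rm(iii)} There is $\phi_0\in\R$ such that
\begin{equation}\label{eq:new}
u=\frac{4\sqrt3\,\cos2(\phi-\phi_0)}{|x'|\,\big|\ln|x'|\big|^{1/2}}\,e_\rho+O\Big(\frac1{|x'|\,\big|\ln|x'|\big|}\Big).
\end{equation}
\end{thm}

Thus, under \eqref{eq:small}, the ray is removable as soon as $u=o(\ln|x'|)$ on one sequence of circles $|x'|=\rho_j\to0$. We show in Theorem \ref{thm:exist} that case (iii) occurs, even for a solution which is smooth on the rest of $\bS^2$. Hence the division into Types 1, 2 and 3 fails without axial symmetry, and \eqref{eq:new} is the only behavior that it misses. This leads to a sharp extension of Theorem \ref{thm:A}.

\begin{thm}\label{thm:liouville}
Let $(u,p)\in C^2(\bS^2\setminus\{N\})$ be a $(-1)$-homogeneous solution of \eqref{eq:NS}. If $u\in L^2(\bS^2)$, or if
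\begin{equation}\label{eq:sharp}
\limsup_{x\in\bS^2,\,x\to N}|x'|\,\big|\ln|x'|\big|^{1/2}|u(x)|<4\sqrt3,
\end{equation}
then $u$ is zero or a Landau solution. On the other hand, there is a $(-1)$-homogeneous solution in $C^\infty(\bS^2\setminus\{N\})$ for which the left side of \eqref{eq:sharp} equals $4\sqrt3$.
\end{thm}

The proof of Theorem \ref{thm:rem} takes from \cite{LLY} the plan of showing, with a logarithmic cutoff, that the Dirichlet integral over $\{d>\epsilon\}$ is $o(\ln\epsilon)$. In \cite{LLY} the pressure is controlled by a Laurent expansion on cross sections, which uses homogeneity. We instead build the cutoff from a Riesz potential, so that the trace inequality of Meyers and Ziemer \cite{MZ} controls the pressure.

Case (iii) comes from a cubic resonance of the planar Stokes flow $|x'|^{-1}\cos2\phi\,e_\rho$. The resonance itself is known. Guillod \cite{Guillod} found that it produces logarithms at third order in expansions of planar flows at infinity. Related bifurcations of planar flows were studied by Goldshtik, Hussain and Shtern \cite{GHS} and by Guillod and Wittwer \cite{GW}. A universal logarithmic correction of a similar kind was found by Aviles \cite{Aviles} for a semilinear scalar equation. We do not treat singularities for which \eqref{eq:small} fails.

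Theorems \ref{thm:rem} and \ref{thm:class} are proved in Sections \ref{sec:2} and \ref{sec:3}. In Section \ref{sec:4} we construct solutions with finitely many singular rays and prove Theorem \ref{thm:liouville}.

\section{Proof of Theorem \ref{thm:rem}}\label{sec:2}

We use the standard interior estimates for the Stokes system, in the form that has no pressure on the right side; see \cite[Theorem 2.2]{ST} and \cite[Chapter IV]{Galdi}. They imply that locally bounded distributional solutions of \eqref{eq:NS} are smooth, and they give the following bounds.

\begin{lem}\label{lem:int}
Let $(u,p)$ solve \eqref{eq:NS} in $B_r(x)$, with $|u|\le M$ and $rM\le\Lambda$. Then for $k\ge1$,
\begin{gather}
r^k|\nabla^ku(x)|+r^{k+1}|\nabla^kp(x)|\le CM,\label{eq:int1}\\
r|\nabla p(x)|\le C\Big(r^{-n}\int_{B_r(x)}|\nabla u|^2\Big)^{1/2}+CM^2,\label{eq:int2}
\end{gather}
where $C$ depends only on $n,k,\Lambda$.
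\end{lem}

\begin{proof}
By scaling we may take $r=1$. Then $|u\otimes u|\le\Lambda M$, so $\|u\|_{W^{1,s}(B_{3/4}(x))}\le C_sM$ for every $s<\infty$. Bootstrapping bounds every derivative of $u$ and of $p$ by $CM$ in $B_{1/2}(x)$. This gives \eqref{eq:int1}, and also $\|u\cdot\nabla u\|_{C^1(B_{1/2}(x))}\le CM^2$. For \eqref{eq:int2}, apply the Stokes estimates to $u$ minus its mean, with force $-u\cdot\nabla u$, and use the Poincar\'e inequality.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{thm:rem}. After a translation and a scaling, $0\in\Gamma$ and $\overline{B_4}\subset\Omega$, and it suffices to prove smoothness near $0$. Constants may depend on $n$, $\Gamma$ and the solution. Put $\ell=1+|\ln d|$. Summing \eqref{eq:mink} over dyadic values of $d$ gives
\begin{equation}\label{eq:vol}
\int_{B_3}\ell^kd^{-s}<\infty\quad(k\ge0,\ s<2),\qquad
\int_{B_3\cap\{d>e^{-T}\}}d^{-2}\le CT\quad(T\ge1).
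\end{equation}
Lemma \ref{lem:int} with $r=d(x)/8$ gives
\begin{equation}\label{eq:pt}
|u|+d|\nabla u|+d^2|\nabla p|\le C\ell\quad\text{in }B_3\setminus\Gamma.
\end{equation}
Let $\theta(s)=\min\{(s-1)_+,1\}$. For $\lambda\ge3$ define the truncated pressure
\[
p_\lambda=\theta(\lambda d)\max\{-\lambda,\min\{p,\lambda\}\}.
\]
It is Lipschitz in $B_3$, and
\begin{equation}\label{eq:trunc}
|p_\lambda|\le|p|,\qquad
|\nabla p_\lambda|\le|\nabla p|\,\mathbf 1_{\{d>1/\lambda\}}+\lambda^2\,\mathbf 1_{\{d<2/\lambda\}}\quad\text{a.e.}
\end{equation}
By \eqref{eq:mink}, the integral of the last term over $B_3$ is bounded independently of $\lambda$.

\begin{lem}\label{lem:p}
We have $p\in L^s(B_3)$ for $1\le s<\frac n{n-1}$, and $|p|\le Cd^{-n}$ in $B_2\setminus\Gamma$.
\end{lem}

\begin{proof}
By \eqref{eq:vol}--\eqref{eq:trunc}, $\|\nabla p_\lambda\|_{L^1(B_3)}\le C\ln^2\lambda$. On a fixed ball away from $\Gamma$, $p_\lambda$ is bounded independently of $\lambda$. The Sobolev-Poincar\'e inequality therefore gives $\|p_\lambda\|_{L^{n/(n-1)}(B_3)}\le C\ln^2\lambda$. Hence
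\[
|\{x\in B_3\mid|p|\ge\lambda\}|\le C\lambda^{-2}+C(\lambda^{-1}\ln^2\lambda)^{\frac n{n-1}},
\]
which proves the first assertion. For $x\in B_2\setminus\Gamma$, the mean of $|p|$ over $B_{d(x)/8}(x)$ is then at most $Cd^{-n}$. The oscillation of $p$ on this ball is at most $C\ell/d\le Cd^{-n}$.
\end{proof}

Under \eqref{eq:mink} alone, $\Gamma$ may be very dense in some small balls, and $\ln(1/d)$ need not satisfy \eqref{eq:morrey} below. The next lemma provides a substitute which does.

\begin{lem}\label{lem:w}
There is $w\in C^1(B_2\setminus\Gamma)$ such that
\begin{equation}\label{eq:w}
\tfrac12\ln\tfrac1d-C\le w\le n\ln\tfrac1d+C,\qquad|\nabla w|\le\frac Cd,
\end{equation}
and
\begin{equation}\label{eq:morrey}
\int_{B_r(z)\cap B_2}|\nabla w|\le Cr^{n-1}\quad\text{for all }z\in\R^n,\ r>0.
\end{equation}
\end{lem}

\begin{proof}
Let $s=n-\frac54$, and let $\mu$ be the measure with density $d^{-7/4}\mathbf 1_{B_3}$. It is finite by \eqref{eq:vol}. Set
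\[
h(x)=\int|x-y|^{-s}\,d\mu(y),\qquad w=\ln h.
\]
Since $s+1<n$, we have $h\in C^1(B_2\setminus\Gamma)$ and $|\nabla h(x)|\le s\int|x-y|^{-s-1}d\mu(y)$. The ball $B_{d(x)/2}(x)$ contributes an amount comparable to $d^{-1/2}$ to $h$, and at most $Cd^{-3/2}$ to $|\nabla h|$. Its complement contributes at most $Cd^{-s}$ to $h$, and at most $Ch/d$ to $|\nabla h|$. This proves \eqref{eq:w}.

For every $y$ we have $\int_{B_r(z)}|x-y|^{-s-1}dx\le Cr^n(r+|z-y|)^{-s-1}$. Therefore
\[
\int_{B_r(z)\cap B_2}|\nabla h|\le Cr^{n-1}\int(r+|z-y|)^{-s}\,d\mu(y)\le Cr^{n-1}\inf_{B_r(z)}h,
\]
and \eqref{eq:morrey} follows.
\end{proof}

The trace inequality of Meyers and Ziemer \cite{MZ} (see also \cite[Section 1.4]{Mazya}) states that if a nonnegative Borel measure $\nu$ on $\R^n$ satisfies $\nu(B_r(z))\le r^{n-1}$ for all balls, then $\int|f|\,d\nu\le C(n)\int|\nabla f|$ for all compactly supported Lipschitz functions $f$. So \eqref{eq:morrey} gives
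\begin{equation}\label{eq:MZ}
\int|f||\nabla w|\le C\int|\nabla f|\quad\text{for Lipschitz $f$ with compact support in }B_2.
\end{equation}

For large $T$ let $\eta_T=1-\theta(w/(2nT))$. By \eqref{eq:w}, in $B_2$ we have
\begin{equation}\label{eq:eta}
\eta_T=1\text{ if }d\ge e^{-T},\qquad\eta_T=0\text{ if }d\le e^{-9nT},\qquad
|\nabla\eta_T|\le\frac{|\nabla w|}T\le\frac C{Td}.
\end{equation}
Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $B_{1/2}$, and define
\[
\cE(T)=1+\int_{\{d>e^{-T}\}}\zeta^2|\nabla u|^2,\qquad
I(T)=\int\zeta\,\big(1+|u|^2+|\nabla u|+|p|\big)|\nabla\eta_T|.
\]

\begin{lem}\label{lem:I}
Let $A=11n^2$. Then $I(T)\le C\big(\cE(AT)/T\big)^{1/2}$ for large $T$.
\end{lem}

\begin{proof}
By \eqref{eq:vol}, \eqref{eq:pt} and \eqref{eq:eta}, the terms $1+|u|^2$ contribute at most $C/T$. By the Cauchy-Schwarz inequality, the term $|\nabla u|$ contributes at most $CT^{-1}(T\cE(9nT))^{1/2}$.

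For the pressure, take $\lambda=e^{10n^2T}$. By Lemma \ref{lem:p}, $p=p_\lambda$ in $B_2\cap\{d\ge e^{-9nT}\}$. Using \eqref{eq:MZ}, \eqref{eq:trunc} and $p\in L^1(B_3)$, we get
\[
T\int\zeta|p||\nabla\eta_T|\le\int|\zeta p_\lambda||\nabla w|\le C\int|\nabla(\zeta p_\lambda)|\le C+C\int_{\{d>1/\lambda\}}\zeta|\nabla p|.
\]
By \eqref{eq:int2}, \eqref{eq:vol} and the Cauchy-Schwarz inequality, the last integral is at most
\[
C+CT^{1/2}\Big(\int_{\{d>1/\lambda\}}\frac{\zeta(x)^2}{d(x)^n}\int_{B_{d(x)/8}(x)}|\nabla u(y)|^2\,dy\,dx\Big)^{1/2}.
\]
Here $\frac78d(x)\le d(y)\le\frac98d(x)$ and $\zeta(x)\le\zeta(y)+Cd(y)$. By Fubini's theorem and \eqref{eq:pt}, the double integral is at most
\[
C\int_{B_2\cap\{d>1/(2\lambda)\}}(\zeta^2+d^2)|\nabla u|^2\le C\cE(AT).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rem}]
The function $\zeta^2\eta_T$ is Lipschitz, with compact support in $B_1\setminus\Gamma$. Testing \eqref{eq:NS} with $\zeta^2\eta_Tu$ gives
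\[
\int\zeta^2\eta_T|\nabla u|^2=\int\nabla(\zeta^2\eta_T)\cdot\Big[\Big(p+\frac{|u|^2}2\Big)u-\nabla\frac{|u|^2}2\Big].
\]
The bracket is in $L^1(B_1)$ by \eqref{eq:vol}, \eqref{eq:pt} and Lemma \ref{lem:p}. So the terms containing $\nabla\zeta$ are bounded. On the support of $\zeta\eta_T$ we have $|u|=o(T)$ uniformly, by \eqref{eq:olog} and \eqref{eq:eta}. Hence $\cE(T)\le C+o(T)I(T)$. For $\Phi(T)=\cE(T)/T$, Lemma \ref{lem:I} now yields
\[
\Phi(T)\le\frac CT+o(1)\,\Phi(AT)^{1/2}.
\]
Fix $0<\epsilon<1/(2A^2)$. For all large $T$ we have $\Phi(T)\le\epsilon+\epsilon\Phi(AT)$, and so
\[
\Phi(T)\le2\epsilon+\epsilon^k\Phi(A^kT)\quad\text{for all }k\ge1.
\]
By \eqref{eq:vol} and \eqref{eq:pt}, $\Phi(T)\le CT^2$. Thus the last term tends to $0$ as $k\to\infty$. We conclude that $\Phi(T)\to0$, and then $I(T)\to0$ by Lemma \ref{lem:I}.

Now integrate by parts against $\eta_T\varphi$, where $\varphi\in C_c^\infty(B_{1/2})$, and let $T\to\infty$. Every term containing $\nabla\eta_T$ is $O(I(T))$. It follows that the pointwise gradient of $u$ is its weak gradient, and that \eqref{eq:NS} holds in $B_{1/2}$ in the sense of distributions. Since $u\otimes u\in L^s$ for all $s<\infty$, Stokes regularity gives $u\in W^{1,s}_{loc}(B_{1/2})$ for all $s<\infty$. So $u$ is locally bounded, and $(u,p)$ is smooth.
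\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:3}

Throughout this section $(u,p)$ is as in Theorem \ref{thm:class}.

\subsection{Reduction to a cylinder}

For small $y=\rho(\cos\phi,\sin\phi)\in\R^2\setminus\{0\}$ write
\[
u(y,1)=(V(y),W(y))\in\R^2\times\R,\qquad p(y,1)=q(y).
\]
We write $f=O_*(\rho^\gamma)$ if $\nabla^kf=O(\rho^{\gamma-k})$ for all $k\ge0$, and define $o_*$ in the same way. By \eqref{eq:small} and Lemma \ref{lem:int}, $V,W=o_*(\rho^{-1})$ and $q=O_*(\rho^{-2})$. On the plane $x_3=1$, the derivative $\partial_3$ acts on $(-k)$-homogeneous functions as $-k-y\cdot\nabla$, so it preserves these classes. Hence, with all derivatives taken in $y$,
\begin{equation}\label{eq:plane}
\begin{gathered}
-\Delta V+V\cdot\nabla V+\nabla q=O_*(\rho^{-2}),\qquad\dive V=:g=O_*(\rho^{-1}),\\
-\Delta W+V\cdot\nabla W=O_*(\rho^{-2}).
\end{gathered}
\end{equation}
The field $Z(y)=y\int_0^1sg(sy)\,ds$ satisfies $\dive Z=g$ and $Z=O_*(1)$. The two second order equations in \eqref{eq:plane} therefore remain true with $V-Z$ in place of $V$. The field $V-Z$ is divergence free and is $o(1/\rho)$, so its flux around the origin is zero. With $t=-\ln\rho$ we can thus write
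\begin{equation}\label{eq:stream}
V-Z=\rho^{-1}(\psi_\phi e_\rho+\psi_te_\phi),\qquad W=\rho^{-1}v,
\end{equation}
where $\psi$ and $v$ are $2\pi$-periodic in $\phi$. Let $D=(\partial_t,\partial_\phi)$. Then $D\psi$, $v$ and all their derivatives tend to $0$ as $t\to\infty$. We multiply $\psi$ and $v$ by a cutoff in $t$ which equals $1$ for large $t$, and extend them by zero to $\R\times\bS^1$.

For a positive function $\omega(t)$, we write $f=\cO(\omega)$ if $|D^kf|\le C_k\omega$ on $\R\times\bS^1$ for every $k\ge0$. Put $\Delta_c=\partial_t^2+\partial_\phi^2$. The curl of $V-Z$ is $-e^{2t}\Delta_c\psi$, and $(V-Z)\cdot\nabla=e^{2t}(\psi_t\partial_\phi-\psi_\phi\partial_t)$. So the curl of the first equation in \eqref{eq:plane}, and the equation for $W$, become
\begin{align}
\cL\psi&=Q(\psi)+\cO(e^{-|t|}),\label{eq:psi}\\
\cL_0v&=\psi_tv_\phi-\psi_\phi(v_t+v)+\cO(e^{-|t|}),\label{eq:v}
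\end{align}
where
\begin{gather*}
\cL=\big((\partial_t+2)^2+\partial_\phi^2\big)\Delta_c,\qquad\cL_0=(\partial_t+1)^2+\partial_\phi^2,\\
Q(\psi)=\psi_t\Delta_c\psi_\phi-\psi_\phi(\partial_t+2)\Delta_c\psi.
\end{gather*}
On the Fourier modes $e^{\pm2i\phi}$, the operator $\cL$ acts as $\cM\partial_t$, where
\[
\cM=(\partial_t^2-4)(\partial_t+4).
\]
On the modes $e^{\pm i\phi}$, the operator $\cL_0$ acts as $(\partial_t+2)\partial_t$.

Let $[f]_j(t)$ be the norm of $f$ in $H^j((t-1,t+1)\times\bS^1)$. We call $\omega:\R\to(0,\infty)$ \emph{admissible} if it is bounded and $\ln\omega$ is Lipschitz with constant at most $2/5$.

\begin{lem}\label{lem:lin}
Let $\mathcal P$ be one of the following operators, and let $m$ be its order:
\begin{itemize}
\item $\cL$, on functions without the Fourier modes $0,\pm2$;
\item $\cL_0$, on functions without the Fourier modes $\pm1$;
\item $\cM$ or $\partial_t+2$, on functions of $t$ alone.
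\end{itemize}
If $\omega$ is admissible and $[f]_j\le\omega$, then $\mathcal Pz=f$ has a unique solution $z=\mathcal P^{-1}f$ in the indicated class with $[z]_0$ bounded. It satisfies $[z]_{j+m}\le C_j\omega$, with $C_j$ independent of $\omega$. In particular, $f=\cO(\omega)$ implies $z=\cO(\omega)$.
\end{lem}

\begin{proof}
On the mode $e^{ik\phi}$, $\mathcal P$ is a product of $m$ factors $\partial_t-\lambda$. The roots $\lambda$ are $\pm k,-2\pm k$ for $\cL$, and $-1\pm k$ for $\cL_0$. In all the cases allowed, each root is a nonzero integer with $|\lambda|\ge|k|-2$. This gives uniqueness. It also shows that the symbol satisfies
\[
|\mathcal P(\mu+i\tau,ik)|\ge c(1+|\tau|+|k|)^m\quad\text{for }|\mu|\le\tfrac12,\ \tau\in\R.
\]
By a partition of unity write $f=\sum_{l\in\mathbb Z}f_l$, with $f_l$ supported in $|t-l|<1$. Solve $\mathcal Pz_l=f_l$ by the Fourier transform. Shifting the contour to $\mu=\pm\frac12$ and using Plancherel's theorem, we get $\|e^{\pm(t-l)/2}z_l\|_{H^{j+m}}\le C\omega(l)$. So $z=\sum z_l$ satisfies $[z]_{j+m}(t)\le C\sum_le^{-|t-l|/2}\omega(l)\le C\omega(t)$.
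\end{proof}

Let $h:\R\to(0,\infty)$ be continuous and tend to $0$ at $\pm\infty$. Its \emph{envelope} is
\[
\alpha(t)=\max_{s\in\R}e^{-|t-s|/10}h(s).
\]
Then $\alpha\ge h$, $\alpha$ tends to $0$ at $\pm\infty$, and $\ln\alpha$ is Lipschitz with constant $1/10$. So a product of at most four envelopes is admissible. This device is modeled on Tao's frequency envelopes \cite{Tao}. The next lemma plays the role of the ODE lemma of Merle and Zaag \cite{MerleZaag}.

\begin{lem}\label{lem:env}
Let $\alpha$ be the envelope of $h$. Suppose that $a\in C^1(\R,\R^2)$ satisfies $h\le C|a|+o(\alpha)$ and $a'=o(\alpha)$ as $t\to\infty$. Then either $\alpha=O(e^{-t/10})$ or $\alpha=O(|a|)$ as $t\to\infty$.
\end{lem}

\begin{proof}
Let the maximum defining $\alpha(t)$ be attained at $s=s(t)$. The definition of $\alpha$ and the Lipschitz bound for $\ln\alpha$ give
\[
\alpha(\tau)=e^{-|\tau-s|/10}h(s)\quad\text{for all $\tau$ between $s$ and $t$}.
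\]
If $s(t)$ is bounded above along a sequence $t\to\infty$, then $e^{\tau/10}\alpha(\tau)$ is constant for large $\tau$. Otherwise $s(t)\to\infty$. Then, for large $t$, we have $\alpha(s)=h(s)\le2C|a(s)|$ and
\[
|a(t)-a(s)|\le o(1)\Big|\int_s^t\alpha\Big|=o(\alpha(s)).
\]
Thus $4C|a(t)|\ge\alpha(s)\ge\alpha(t)$.
\end{proof}

\subsection{The resonant modes}

From now on $\alpha$ is the envelope of $e^{-|t|}+\max_\phi|D\psi|$, and $\beta$ is the envelope of $e^{-|t|}+\max_\phi|v|$. Both are at least $e^{-|t|/10}$. So $e^{-|t|}$ is bounded by a multiple of any product of at most four of them.

Regard \eqref{eq:psi} and \eqref{eq:v} as linear elliptic equations with coefficients $\psi_t,\psi_\phi$, all of whose derivatives are bounded. Interior estimates on $|t-t_0|<1$, applied to $\psi-\psi(t_0,0)$ and to $v$, give
\begin{equation}\label{eq:start}
D\psi=\cO(\alpha),\qquad v=\cO(\beta).
\end{equation}

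\begin{lem}\label{lem:hor}
As $t\to\infty$, either $\alpha=O(e^{-t/10})$, or there is $\phi_0$ such that
\begin{equation}\label{eq:slow}
\alpha=O(t^{-1/2}),\qquad\psi_\phi=4\sqrt3\,t^{-1/2}\cos2(\phi-\phi_0)+O(t^{-1}),\qquad\psi_t=O(t^{-1}).
\end{equation}
\end{lem}

\begin{proof}
For a real function $f$, write
\[
f=\langle f\rangle+\Imag\big((\Pi f)e^{2i\phi}\big)+f^\perp,
\]
where $\langle f\rangle(t)$ is the mean in $\phi$, $\Pi f(t)\in\mathbb C$, and $f^\perp$ has no modes $0,\pm2$. Put $a=\Pi\psi$ and
\[
\psi_1=\Imag(ae^{2i\phi}),\qquad\psi_2=\tfrac1{24}\Imag(a^2e^{4i\phi}).
\]
By \eqref{eq:start}, $a$, $\psi^\perp$ and $\langle\psi_t\rangle$ are $\cO(\alpha)$. Equation \eqref{eq:psi} gives
\begin{equation}\label{eq:modes}
\begin{gathered}
\cM a'=\Pi Q(\psi)+\cO(\alpha^4),\qquad\cL\psi^\perp=Q(\psi)^\perp+\cO(\alpha^4),\\
(\partial_t+2)^2\langle\psi_t\rangle+(\partial_t+2)\langle\psi_t\psi_\phi\rangle=\cO(\alpha^4).
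\end{gathered}
\end{equation}
To see the last equation, integrate by parts in $\phi$ to get
\[
\langle Q(\psi)\rangle=-(\partial_t+2)\langle\psi_\phi\Delta_c\psi\rangle=-\partial_t(\partial_t+2)\langle\psi_t\psi_\phi\rangle.
\]
So the left side of that equation has derivative $\cO(e^{-|t|})$. It tends to $0$ at $\pm\infty$, and is therefore itself $\cO(e^{-|t|})$.

We apply Lemma \ref{lem:lin} to \eqref{eq:modes} three times. Note that every term of $Q(\psi)+\partial_\phi(\psi_\phi^2)$ has $\psi_t$, or a derivative of $\psi_t$, as a factor.

(1) Since $Q(\psi)=\cO(\alpha^2)$, the functions $a'$, $\psi^\perp$ and $\langle\psi_t\rangle$ are $\cO(\alpha^2)$. In particular $\psi_t=\cO(\alpha^2)$.

(2) It follows that
\[
Q(\psi)=-\partial_\phi(\partial_\phi\psi_1)^2+\cO(\alpha^3)=8\Imag(a^2e^{4i\phi})+\cO(\alpha^3).
\]
Also $\cL\psi_2=192\psi_2+\cO(\alpha^3)=8\Imag(a^2e^{4i\phi})+\cO(\alpha^3)$. Hence $a'$, $\psi^\perp-\psi_2$ and $\langle\psi_t\rangle$ are $\cO(\alpha^3)$. In particular $\psi_t=\cO(\alpha^3)$.

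(3) Consequently
\[
\begin{split}
Q(\psi)&=-\partial_\phi\Big(2\Real(ae^{2i\phi})+\tfrac16\Real(a^2e^{4i\phi})\Big)^2+\cO(\alpha^4)\\
&=\Imag\Big(\tfrac23|a|^2ae^{2i\phi}+8a^2e^{4i\phi}+2a^3e^{6i\phi}\Big)+\cO(\alpha^4).
\end{split}
\]
Since $\cM(|a|^2a)=-16|a|^2a+\cO(\alpha^5)$, we get $\cM(a'+\frac1{24}|a|^2a)=\cO(\alpha^4)$. Therefore
\begin{equation}\label{eq:ode}
a'=-\tfrac1{24}|a|^2a+\cO(\alpha^4).
\end{equation}

By (1), $|D\psi|\le2|a|+C\alpha^2$, so Lemma \ref{lem:env} applies. Suppose that its second alternative holds. Then $a\ne0$ for large $t$, and \eqref{eq:ode} gives
\[
(|a|^{-2})'=\tfrac1{12}+O(|a|),\qquad(\arg a)'=O(|a|^3).
\]
As $a\to0$, we first obtain $|a|^{-2}\sim t/12$. Inserting this, we obtain $|a|^{-2}=t/12+O(t^{1/2})$ and $\arg a=-2\phi_0+O(t^{-1/2})$ for some $\phi_0$. Thus $a=2\sqrt3\,t^{-1/2}e^{-2i\phi_0}+O(t^{-1})$. Together with (1), this proves \eqref{eq:slow}.
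\end{proof}

\begin{lem}\label{lem:ver}
If $\alpha=O(e^{-t/10})$, then $v=O(e^{-t/10})$. If \eqref{eq:slow} holds, then $v=O(t^{-1})$.
\end{lem}

\begin{proof}
Write $v=c_1\cos\phi+c_2\sin\phi+\tilde v$, where $\tilde v$ has no modes $\pm1$, and let $c=(c_1,c_2)$. The right side of \eqref{eq:v} is $\cO(\alpha\beta)$. By Lemma \ref{lem:lin},
\begin{equation}\label{eq:c}
c'=\cO(\alpha\beta),\qquad\tilde v=\cO(\alpha\beta).
\end{equation}
Since $\beta$ is bounded and $c\to0$, the first assertion follows.

Assume \eqref{eq:slow}, and rotate so that $\phi_0=0$. By \eqref{eq:c} and Lemma \ref{lem:env}, either $\beta=O(e^{-t/10})$ and we are done, or $\beta=O(|c|)$. In the latter case let $F=c'+2c=2c+O(t^{-1/2}\beta)$. Then $|F|$ is comparable to $\beta$ for large $t$. The right side of \eqref{eq:v} equals
\[
-4\sqrt3\,t^{-1/2}\cos2\phi\,(c_1\cos\phi+c_2\sin\phi)+O(\beta/t).
\]
Taking the coefficients of $\cos\phi$ and $\sin\phi$, we find
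\[
F'=\sqrt3\,t^{-1/2}(-F_1,F_2)+O(|F|/t).
\]
So $H=F_1^2-F_2^2$ satisfies $H'\le-t^{-1/2}|F|^2\le-t^{-1/2}H$ for large $t$. As $H$ decreases to $0$, this gives $0\le H\le Ce^{-2\sqrt t}$. Finally,
\[
\beta(t)^2\le C\int_t^{t+1}|F|^2\le Ct^{1/2}H(t)=O(t^{-2}).\qedhere
\]
\end{proof}

\subsection{Subcritical singularities and the end of the proof}

\begin{lem}\label{lem:sub}
If $|V|+|W|=O(\rho^{-9/10})$, then \eqref{eq:log} and \eqref{eq:force} hold for some $b\in\R^3$.
\end{lem}

\begin{proof}
Suppose that $|V|+|W|=O(\rho^{-\gamma})$ with $0<\gamma<1$. By Lemma \ref{lem:int}, $V,W=O_*(\rho^{-\gamma})$ and $q=O_*(\rho^{-1-\gamma})$. Thus $g=O(\rho^{-\gamma})$. The momentum flux
\[
\Sigma=-\nabla u+u\otimes u+pI
\]
is $(-2)$-homogeneous, so both $\Sigma$ and $f:=-\partial_3(\Sigma e_3)$ are $O(\rho^{-1-\gamma})$ on the plane $x_3=1$. In particular they belong to $L^s$ near $y=0$ for some $s>1$.

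A distribution on $\R^2$ which is supported at $0$, and is the sum of an integrable function and the divergence of an integrable field, is a multiple of $\delta_0$. Hence there is $b=(b',b_3)$ such that, in a full disc about $0$,
\[
\begin{gathered}
-\Delta V+\nabla q=b'\delta_0+(f_1,f_2)-\dive(V\otimes V),\qquad\dive V=g,\\
-\Delta W=b_3\delta_0+f_3-\dive(WV).
\end{gathered}
\]
Here $b$ is the limit of $\oint_{|y|=\epsilon}\Sigma e_\rho$ as $\epsilon\to0$. At height $x_3$ the same limit equals $b/x_3$, by homogeneity. Integrating by parts outside thin tubes around the ray gives \eqref{eq:force}.

The fundamental solutions of the planar Stokes system and of $-\Delta$ are $\frac1{4\pi}(-I\ln\rho+e_\rho\otimes e_\rho)$ and $-\frac1{2\pi}\ln\rho$. Up to smooth functions, $V$ and $W$ are the convolutions of these with the localized right sides, with $\nabla\Delta^{-1}$ of the localized $g$ added in the case of $V$. The contributions of $f$ and $g$ are bounded. Therefore
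\[
\Big|V+\frac{b'}{4\pi}\ln\rho\Big|+\Big|W+\frac{b_3}{2\pi}\ln\rho\Big|\le C+C\int_{|z|<1}\frac{dz}{|y-z|\,|z|^{2\gamma}}.
\]
The right side is $O(\rho^{1-2\gamma})$ if $\gamma>\frac12$, and is bounded if $\gamma<\frac12$. We may thus take in turn $\gamma=\frac9{10},\frac45,\frac35,\frac15$. The last choice gives the expansion \eqref{eq:log} on the plane. It passes to $\bS^2$ because $u(x)=x_3^{-1}u(x'/x_3,1)$ and $x_3=1+O(|x'|^2)$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
We use the two alternatives of Lemma \ref{lem:hor}. If \eqref{eq:slow} holds, then \eqref{eq:stream} and Lemma \ref{lem:ver} give \eqref{eq:new} on the plane $x_3=1$, and hence on $\bS^2$. Otherwise $\alpha=O(e^{-t/10})$, and Lemma \ref{lem:ver} gives $|V|+|W|=O(\rho^{-9/10})$. Now Lemma \ref{lem:sub} applies. If $b\ne0$, we are in case (ii). If $b=0$, then $u$ is bounded near $N$, and Theorem \ref{thm:rem} gives (i). The three cases have different growth rates, so they exclude each other.
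\end{proof}

\section{Solutions with finitely many singular rays}\label{sec:4}

Let $P_1,\dots,P_m\in\bS^2$ be distinct, $m\ge1$, and put $\varrho(x)=\min_j|x-P_j|$ on $\bS^2$. The cases of Theorem \ref{thm:class} at $P_j$ are understood after a rotation taking $P_j$ to $N$. In case (ii) we call the vector $b$ the \emph{force} at $P_j$. In case (i) the force is zero.

\begin{thm}\label{thm:exist}
Consider $(-1)$-homogeneous solutions of \eqref{eq:NS} in $C^\infty(\bS^2\setminus\{P_1,\dots,P_m\})$.

{\rm(a)} There is a solution which is in case {\rm(iii)} at every $P_j$.

{\rm(b)} If a solution is in case {\rm(i)} or {\rm(ii)} at every $P_j$, then its forces satisfy $\sum_jb_j=0$. Conversely, any sufficiently small $b_1,\dots,b_m\in\R^3$ with $\sum_jb_j=0$ are the forces of such a solution.
\end{thm}

The existence part of (b) is a small data construction of the same kind as in \cite{BP}. For (a) we first construct a planar solution, and then correct it.

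\subsection{A planar solution}

\begin{lem}\label{lem:planar}
For small $\epsilon>0$ let $\omega(t)=(\epsilon^{-2}+t_+/12)^{-1/2}$. There is a smooth solution of $\cL\psi=Q(\psi)$ in $\{t>1\}$, odd in $\phi$, such that
\[
|D^k\psi|\le C_k\omega\quad(k\ge0),\qquad\Pi\psi\ge\omega/2
\]
for $t\ge2$. The constants $C_k$ do not depend on $\epsilon$.
\end{lem}

\begin{proof}
The weights $\omega^3$ and $\omega^4$ are admissible for small $\epsilon$. Let $K$ be a large constant. Let $\mathcal K$ be the set of pairs of real functions $a(t)$, $\xi(t,\phi)$ in $H^4_{loc}$ such that $\xi$ contains only the modes $\sin2j\phi$ with $j\ge2$, and
\[
\omega/2\le a\le2\omega,\qquad[a']_3\le K\omega^3,\qquad[\xi]_4\le K\omega^3\quad\text{on }\R.
\]
This set is convex, and compact in $H^3_{loc}\times H^3_{loc}$. Given $(a,\xi)\in\mathcal K$, put
\begin{gather*}
\psi=a\sin2\phi+\tfrac1{24}a^2\sin4\phi+\xi,\\
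f=Q(\psi)^\perp-\cL\big(\tfrac1{24}a^2\sin4\phi\big),\qquad g=\Pi Q(\psi)+\tfrac1{24}\cM(a^3).
\end{gather*}
The function $Q(\psi)$ is odd and $\pi$-periodic in $\phi$. So $g$ is real, and $f$ contains only the modes allowed for $\xi$. As in the proof of Lemma \ref{lem:hor}, the identities
\begin{gather*}
Q(\psi)=\tfrac23a^3\sin2\phi+8a^2\sin4\phi+2a^3\sin6\phi,\\
\cL\big(\tfrac1{24}a^2\sin4\phi\big)=8a^2\sin4\phi,\qquad\cM(a^3)=-16a^3
\end{gather*}
hold up to errors whose norm $[\,\cdot\,]_0$ is at most $C_K\omega^4$. By Lemma \ref{lem:lin},
\[
[\cL^{-1}f]_4\le C\omega^3+C_K\omega^4,\qquad[\cM^{-1}g]_3\le C_K\omega^4,
\]
where $C$ does not depend on $K$.

Fix a smooth $\chi(t)$ with $0\le\chi\le1$, $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Define
\[
\tilde\xi=\cL^{-1}f,\qquad\sigma=\chi\Big(\frac1{12}-\frac{2\cM^{-1}g}{a^3}\Big),\qquad\tilde a(t)=\Big(\epsilon^{-2}+\int_0^t\sigma\Big)^{-1/2}.
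\]
We have $[a^{-3}\cM^{-1}g]_3\le C_K\epsilon$ and $\tilde a'=-\frac12\tilde a^3\sigma$. So, if $\epsilon$ is small in terms of $K$,
\[
\omega/2\le\tilde a\le2\omega,\qquad[\tilde a']_3+[\tilde\xi]_4\le C_0\omega^3,
\]
with $C_0$ independent of $K$. Take $K=C_0$. Then $(a,\xi)\mapsto(\tilde a,\tilde\xi)$ maps $\mathcal K$ into itself. The same formulas with $f=g=0$ show that $\mathcal K$ is not empty.

The map is continuous. Indeed, along a convergent sequence in $\mathcal K$, the functions $f$ and $g$ converge as distributions. By the bounds above and the uniqueness in Lemma \ref{lem:lin}, $\cL^{-1}f$ converges in $H^3_{loc}$ and $\cM^{-1}g$ converges in $H^2_{loc}$, to the corresponding limits.

The Schauder-Tychonoff theorem gives a fixed point. It satisfies $\cL\xi=f$, and $a'=-\frac1{24}a^3+\cM^{-1}g$ for $t>1$. The latter implies $\cM a'=\Pi Q(\psi)$. Hence $\cL\psi=Q(\psi)$ for $t>1$. Since $[\psi]_4\le C\omega$, interior elliptic estimates give the bounds for all derivatives.
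\end{proof}

With this $\psi$, let $V=\rho^{-1}(\psi_\phi e_\rho+\psi_te_\phi)$ in $\{0<\rho\le e^{-2}\}$. The equation $\cL\psi=Q(\psi)$ says that $\Delta V-V\cdot\nabla V$ is curl free. The $e_\phi$-component of this field is odd in $\phi$, so its circulation vanishes and it is a gradient $\nabla q$. Normalize $q$ to vanish at a point of $\{\rho=e^{-2}\}$. Then $(V,q)$ solves \eqref{eq:NS} in the punctured disc, and
\begin{equation}\label{eq:Vq}
\rho^{k+1}|\nabla^kV|+\rho^{k+2}|\nabla^kq|\le C_k\epsilon,\qquad C^{-1}\omega(t)\le\max_\phi\rho|V|\le C\omega(t).
\end{equation}

\subsection{Homogeneous solutions}

\begin{lem}\label{lem:pert}
There is $\epsilon_0>0$, depending on $P_1,\dots,P_m$, with the following property. Let $U$ be a $(-1)$-homogeneous vector field and $G$ a $(-2)$-homogeneous matrix field, both measurable, with $\varrho|U|+\varrho^{3/2}|G|\le\epsilon_0$ on $\bS^2$. Then there are a $(-1)$-homogeneous $z$, with $|z|\le C\varrho^{-1/2}$ on $\bS^2$, and a $(-2)$-homogeneous $p_z\in L^1_{loc}$, such that
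\[
-\Delta z+\nabla p_z+\dive(G+U\otimes z+z\otimes U+z\otimes z)=0,\qquad\dive z=0
\]
in the sense of distributions in $\R^3$.
\end{lem}

\begin{proof}
Let $E$ be the fundamental solution of the Stokes system in $\R^3$, and put $(\mathcal SH)_i=\sum_{j,k}\partial_kE_{ij}*H_{jk}$. Suppose that $H$ is $(-2)$-homogeneous and $|H|\le\varrho^{-3/2}$ on $\bS^2$. We claim that for $|x|=1$,
\[
|\mathcal SH(x)|\le C\int_{\R^3}\frac{\varrho(y/|y|)^{-3/2}}{|x-y|^2|y|^2}\,dy\le C\varrho(x)^{-1/2}.
\]
Since $\varrho^{-3/2}\in L^1(\bS^2)$, the integral is bounded, except for the part where $x$ and $y$ are both near the same $P_j$. Taking $P_j=N$, that part is at most a constant times
\[
\int_{\R^3}\frac{dy}{|x-y|^2|y'|^{3/2}}=\pi\int_{\R^2}\frac{dy'}{|x'-y'||y'|^{3/2}}=C|x'|^{-1/2}.
\]
This proves the claim. The field $\mathcal SH$ is $(-1)$-homogeneous and solves the Stokes system with force $\dive H$.

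Give the $(-1)$-homogeneous fields the norm $\|z\|=\sup_{\bS^2}\varrho^{1/2}|z|$. The map
\[
\mathcal Tz=-\mathcal S(G+U\otimes z+z\otimes U+z\otimes z)
\]
satisfies
\[
\|\mathcal Tz\|\le C(\epsilon_0+\epsilon_0\|z\|+\|z\|^2),\qquad
\|\mathcal Tz-\mathcal T\tilde z\|\le C(\epsilon_0+\|z\|+\|\tilde z\|)\|z-\tilde z\|.
\]
For small $\epsilon_0$ it is a contraction of the ball $\|z\|\le2C\epsilon_0$. Let $z$ be its fixed point and $p_z$ the associated pressure. Then $\Delta p_z$ is the double divergence of a field in $L^{5/4}_{loc}$, so $p_z\in L^{5/4}_{loc}$. As $\nabla p_z$ is $(-3)$-homogeneous, $p_z$ is $(-2)$-homogeneous after a constant is added.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(a) Take $\psi$ and $q$ as in Lemma \ref{lem:planar} and \eqref{eq:Vq}. Multiply both by a fixed smooth function of $\rho$ which equals $1$ near $0$ and vanishes for $\rho\ge\rho_0$, where $\rho_0<e^{-2}$. Denote the resulting divergence free field and pressure by $\hat V$ and $\hat q$. For $x_3>0$ and $y=x'/x_3$, set
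\[
U=x_3^{-1}(\hat V(y),0),\qquad p_U=x_3^{-2}\hat q(y),
\]
and extend both by zero. Away from the ray, $\dive U=0$. The residual $R=-\Delta U+U\cdot\nabla U+\nabla p_U$ is $(-3)$-homogeneous, and on the plane $x_3=1$ it equals
\[
(-\Delta\hat V+\hat V\cdot\nabla\hat V+\nabla\hat q,\,0)-\partial_3^2U+(\partial_3p_U)e_3.
\]
The first term vanishes near $\rho=0$. So \eqref{eq:Vq} gives $|R(y,1)|\le C\epsilon\rho^{-2}$. Define
\[
X(y)=-\frac1\rho\int_\rho^\infty R(sy/\rho,1)\,s\,ds,\qquad G=x_3^{-2}X(y)\otimes e_\rho.
\]
Then $\dive G=R$ away from the ray, $X=0$ for $\rho\ge\rho_0$, and $|X|\le C\epsilon\rho^{-1}|\ln\rho|$.

Rotate this construction to each $P_j$, with $\rho_0$ so small that the supports on $\bS^2$ are disjoint. Let $U,p_U,G$ now denote the sums. For small $\epsilon$, Lemma \ref{lem:pert} applies. The pair $(u,p)=(U+z,p_U+p_z)$ solves \eqref{eq:NS} away from the rays, and it is smooth there since $u$ is locally bounded. By \eqref{eq:Vq} and $z=O(\varrho^{-1/2})$, near each $P_j$ the field $u$ is $o(1/\varrho)$ but is not $O(\ln\varrho)$. By Theorem \ref{thm:class}, it is in case (iii).

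(b) By \eqref{eq:force}, the momentum flux satisfies
\begin{equation}\label{eq:total}
\dive\Sigma=\sum_j\frac{b_j}{|x|}\,\delta_{\R_+P_j}\quad\text{in }\R^3\setminus\{0\}.
\end{equation}
Test this with $\chi(|x|)$, where $\chi\in C_c^\infty(0,\infty)$. Since $\Sigma$ is $(-2)$-homogeneous,
\[
\Big(\sum_jb_j\Big)\int_0^\infty\frac{\chi(r)}r\,dr=-\int_0^\infty\chi'(r)\,dr\int_{\bS^2}\Sigma(x)x=0.
\]
So $\sum_jb_j=0$.

Conversely, suppose that $\sum_jb_j=0$. Let $G$ be the $(-2)$-homogeneous extension of
\[
-\frac1{2\pi}\sum_jb_j\otimes\nabla_{\bS^2}\ln|x-P_j|.
\]
Since $\Delta_{\bS^2}\ln|x-P_j|=2\pi\delta_{P_j}-\frac12$, the right side of \eqref{eq:total} equals $-\dive G$ in $\R^3\setminus\{0\}$. For small $b_j$, Lemma \ref{lem:pert} with $U=0$ gives a solution of \eqref{eq:total} with $u=O(\varrho^{-1/2})$. It is smooth away from the rays, and its growth excludes case (iii). Comparing \eqref{eq:total} with \eqref{eq:force}, we see that its force at $P_j$ is $b_j$.
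\end{proof}

\subsection{One singular ray}

\begin{lem}\label{lem:L2}
Let $(u,p)\in C^2(\bS^2\cap B_\delta(N)\setminus\{N\})$ be a $(-1)$-homogeneous solution of \eqref{eq:NS}. If $u\in L^2(\bS^2\cap B_\delta(N))$, then \eqref{eq:small} holds.
\end{lem}

\begin{proof}
We use a standard point selection argument. Fix $0<c\le1$, and suppose that $x\in\bS^2$ is close to $N$ and $|x'||u(x)|\ge c$. Put $R=|x'|/2$, and let $y$ maximize $(R-|y-x|)|u(y)|$ on $\overline{B_R(x)}$. Set $M=|u(y)|$ and $r=c/(4M)$. Then $r\le(R-|y-x|)/2$, so $|u|\le2M$ in $B_r(y)$. By Lemma \ref{lem:int}, $|\nabla u|\le CM/r$ in $B_{r/2}(y)$. Hence $|u|\ge M/2$ in $B_{r/C}(y)$. Using homogeneity in the last step, we get
\[
c^2r=16M^2r^3\le C\int_{B_r(y)}|u|^2\le Cr\int_{\bS^2\cap B_{3|x'|}(N)}|u|^2.
\]
This is impossible when $|x'|$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
Either hypothesis implies \eqref{eq:small}; for $u\in L^2(\bS^2)$ this is Lemma \ref{lem:L2}. So Theorem \ref{thm:class} applies. In case (iii) the left side of \eqref{eq:sharp} equals $4\sqrt3$, and $u\notin L^2(\bS^2)$ because $\int_0^{1/2}\frac{d\rho}{\rho|\ln\rho|}=\infty$. Thus (iii) is excluded. Case (ii) is excluded by Theorem \ref{thm:exist}(b) with $m=1$. Hence $(u,p)$ is smooth on $\bS^2$, and Theorem \ref{thm:A} gives the conclusion. The last assertion follows from Theorem \ref{thm:exist}(a) with $m=1$.
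\end{proof}

\begin{thebibliography}{99}

\bibitem{Aviles} P. Aviles, Local behavior of solutions of some elliptic equations, Comm. Math. Phys. 108 (1987), 177--192.

\bibitem{BP} Z. Bradshaw and D. Palmer, Singular stationary Navier-Stokes flows: examples and stability, arXiv:2606.22291.

\bibitem{CK} H. J. Choe and H. Kim, Isolated singularity for the stationary Navier-Stokes system, J. Math. Fluid Mech. 2 (2000), 151--184.

\bibitem{DE} R. H. Dyer and D. E. Edmunds, Removable singularities of solutions of the Navier-Stokes equations, J. London Math. Soc. (2) 2 (1970), 535--538.

\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier-Stokes Equations: Steady-State Problems}, 2nd ed., Springer, 2011.

\bibitem{GHS} M. Goldshtik, F. Hussain and V. Shtern, Symmetry breaking in vortex-source and Jeffery-Hamel flows, J. Fluid Mech. 232 (1991), 521--566.

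\bibitem{GLWX} C. Gui, H. Liu, Y. Wang and C. Xie, Rigidity of stationary Navier-Stokes solutions with transverse bound in dimensions five and higher, arXiv:2609.26323.

\bibitem{Guillod} J. Guillod, Steady solutions of the Navier-Stokes equations in the plane, arXiv:1511.03938.

\bibitem{GW} J. Guillod and P. Wittwer, Generalized scale-invariant solutions to the two-dimensional stationary Navier-Stokes equations, SIAM J. Math. Anal. 47 (2015), 955--968.

\bibitem{KK} H. Kim and H. Kozono, A removable isolated singularity theorem for the stationary Navier-Stokes equations, J. Differential Equations 220 (2006), 68--84.

\bibitem{Landau} L. D. Landau, A new exact solution of the Navier-Stokes equations, Dokl. Akad. Nauk SSSR 43 (1944), 286--288.

\bibitem{LLY1} L. Li, Y. Y. Li and X. Yan, Homogeneous solutions of stationary Navier-Stokes equations with isolated singularities on the unit sphere. I. One singularity, Arch. Ration. Mech. Anal. 227 (2018), 1091--1163.

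\bibitem{LLY} L. Li, Y. Y. Li and X. Yan, Removable singularity of $(-1)$-homogeneous solutions of stationary Navier-Stokes equations, arXiv:2410.11170.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev Spaces}, 2nd ed., Springer, 2011.

\bibitem{MerleZaag} F. Merle and H. Zaag, Optimal estimates for blowup rate and behavior for nonlinear heat equations, Comm. Pure Appl. Math. 51 (1998), 139--196.

\bibitem{MZ} N. G. Meyers and W. P. Ziemer, Integral inequalities of Poincar\'e and Wirtinger type for BV functions, Amer. J. Math. 99 (1977), 1345--1360.

\bibitem{MT} H. Miura and T.-P. Tsai, Point singularities of 3D stationary Navier-Stokes flows, J. Math. Fluid Mech. 14 (2012), 33--41.

\bibitem{Shapiro} V. L. Shapiro, Isolated singularities for solutions of the nonlinear stationary Navier-Stokes equations, Trans. Amer. Math. Soc. 187 (1974), 335--363.

\bibitem{Sverak} V. \v{S}ver\'ak, On Landau's solutions of the Navier-Stokes equations, J. Math. Sci. 179 (2011), 208--228.

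\bibitem{ST} V. \v{S}ver\'ak and T.-P. Tsai, On the spatial decay of 3-D steady-state Navier-Stokes flows, Comm. Partial Differential Equations 25 (2000), 2107--2117.

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, Int. Math. Res. Not. (2001), 299--328.

\bibitem{TianXin} G. Tian and Z. Xin, One-point singular solutions to the Navier-Stokes equations, Topol. Methods Nonlinear Anal. 11 (1998), 135--145.

\bibitem{Yan} X. Yan, Classification of local $(-1)$-homogeneous axisymmetric solutions of the 3D stationary Navier-Stokes equations with logarithmic singular-ray behavior, arXiv:2608.22558.

\end{thebibliography}

\end{document}
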